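\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Distinct Directions in $\mathbb{R}^d$ by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon and Pinchasi proved that $n$ points which affinely span $\R^d$,
$d\ge 2$, determine at least $bdn$ distinct directions, with
$b=\frac1{48}$. We give a short self-contained proof, with
$b=\frac1{10}$. It uses no incidence theorem and no induction on the
dimension. Its tools are Hadamard's inequality and the eigenvalues of a
symmetric $2\times2$ matrix. A brief additional argument recovers their
stronger theorem on red and blue points.
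\end{abstract}

\section{Introduction}

How few directions can occur among the lines spanned by $n$ points?
Scott \cite{Sc} raised this question in 1970, for the plane and for
$3$-space. Ungar \cite{Un} proved that $n$ noncollinear points in the plane
give at least $2\lfloor n/2\rfloor$ directions. Pach, Pinchasi and Sharir
\cite{PPS} obtained the bound $2n-O(1)$ for noncoplanar points in $\R^3$.
For sets that affinely span $\R^d$, the conjectured minimum is
$(d-1)n-O(d^2)$, see \cite[p.~272]{BMP}.

Alon and Pinchasi \cite[Theorem 1.2]{AP} showed that $dn$ is the right order
of magnitude. The purpose of this note is to give a simpler proof of their
theorem, which also raises their constant $\frac1{48}$ to $\frac1{10}$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $P$ be a set of $n$ points whose affine hull is $\R^d$.
Then the lines spanned by $P$ have at least $dn/10$ distinct directions.
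\end{theorem}

The proof in \cite{AP} is an induction on $d$, in which one projects from a
point that lies on many lines. This point is supplied by the quantitative
Sylvester--Gallai theorem of Dvir, Saraf and Wigderson \cite{DSW}, and the
induction starts from an extension of Ungar's theorem \cite{PPS04}. Central
projections do not preserve parallelism, so the induction is run on
two-colored sets and generalized segments. This takes a planar case analysis
and a procedure for replacing segments. The bound on the number of lines
through a point has since been improved by Dadush, Eisenbrand, Pinchasi,
Rothvoss and Singer \cite{DEPRS}, and made sharp by Kroeker and Lund
\cite{KL}. These results can replace the incidence theorems in \cite{AP},
but the substitution leaves the rest of that argument in place.

Here we count the directions directly. We remove from $P$ as many disjoint
simplices of dimension about $d/2$ as possible. The remaining points lie in
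a flat of small dimension and are easy to handle. The vertices of the
simplices can be represented by unit vectors, few of which are close to any
one axis. A family of parallel lines forces a concentration around one axis,
and so there must be many such families.

The representation is a form of the radial isotropic position of Barthe
\cite{Ba} and Forster \cite{Fo}, which was applied to collinear triples in
\cite{LCC}. The arguments closest to ours are those of de Borbon and Panov
\cite{BP} and of Kroeker and Lund \cite{KL}. They count point-line incidences
by adding up squared inner products, line by line, in this position. What we
add is that the same sum is controlled by the smaller eigenvalue associated
with each line, and that these eigenvalues can be summed over a parallel
class.

The induction in \cite{AP} proves more than a bound on directions. For red
and blue points, the \emph{generalized segment} of $a$ and $b$ is $[a,b]$ if
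their colors agree, and is the line $ab$ without the open interval $(a,b)$
otherwise. Two generalized segments are \emph{convergent} if their lines
meet, possibly at infinity, in a point belonging to neither of them. Theorem
1.3 of \cite{AP} provides $dn/48-1$ generalized segments, no two convergent
or collinear. We recover this too, in a form that does not mention colors.

Call a pair $(X,Y)$ of disjoint sets \emph{simplicial} if $X\cup\{y,y'\}$ is
affinely independent for all $y,y'\in Y$, equal or not. Any two of the
$|X||Y|$ segments from $X$ to $Y$ are then edges of a common simplex. Hence
their lines are skew, or meet only in a common endpoint. In particular they
are not parallel, and under no coloring are the corresponding generalized
segments convergent or collinear.

\begin{theorem}\label{skew}
Every set $P$ as in Theorem \ref{main} contains a simplicial pair $(X,Y)$
with $|X||Y|\ge dn/26$.
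\end{theorem}

Section 2 contains the whole proof of Theorem \ref{main}. Theorem \ref{skew}
is derived from the same two lemmas in Section 3, and Section 4 discusses
the constant and some open questions.

\section{Distinct directions in $\mathbb{R}^d$}

We need two lemmas on vectors. The first is a known form of the theorem of
Barthe and Forster (compare \cite[Lemma 2.1]{KL}), proved by nearly
minimizing the usual potential.

\begin{lemma}\label{spread}
Let $V\subset\R^r$ be a union of $t$ linearly independent sets, and let
$\tau>t$. There is an invertible linear map $T$ such that the unit vectors
$u_v=Tv/|Tv|$ satisfy
\[
\sum_{v\in V}\ip{u_v}{w}^2\le\tau\qquad\text{for every unit vector }w.
\]
\end{lemma}

\noindent{\bf Proof.}
Extend the $t$ sets to bases $B_1,\dots,B_t$, and list their members, with
repetitions, as $v_1,\dots,v_{tr}$. For invertible $T$ put
\[
F(T)=|\det T|^{-2t}\prod_{i=1}^{tr}|Tv_i|^2 .
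\]
Hadamard's inequality, applied to each basis, gives
$F(T)\ge\prod_{h=1}^t|\det B_h|^2$. Thus $\inf F>0$, and given $0<\eta<1$ we
can choose $T$ with $(1-\eta)^\eta F(T)\le\inf F$. Write $u_i=Tv_i/|Tv_i|$.

For a unit vector $w$, let $S$ be the linear map that multiplies $w$ by
$\sqrt{1-\eta}$ and is the identity on $w^\perp$. Then
\[
(1-\eta)^{t+\eta}\le(1-\eta)^t\,\frac{F(ST)}{F(T)}
=\prod_i\bigl(1-\eta\ip{u_i}{w}^2\bigr)
\le\exp\Bigl(-\eta\sum_i\ip{u_i}{w}^2\Bigr).
\]
Taking logarithms,
$\sum_i\ip{u_i}{w}^2\le\frac{t+\eta}{\eta}\ln\frac1{1-\eta}$.
The right side tends to $t$ as $\eta\to0$.
\hfill$\Box$

\medskip

Below, a \emph{plane of} a set of vectors is a two-dimensional linear
subspace spanned by two of them. The part of the next lemma that involves
$k_L$ comes from \cite{BP,KL}, and is needed only in Section 3.

\begin{lemma}\label{count}
Let $U$ be a set of $N$ pairwise non-parallel unit vectors such that
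$\sum_{u\in U}\ip uw^2\le\tau$ for every unit vector $w$. For each plane $L$
of $U$ put
\[
k_L=|U\cap L|,\qquad
\lambda_L=\min_{w\in L,\ |w|=1}\ \sum_{u\in U\cap L}\ip uw^2 .
\]
Then both $4\sum_L\lambda_L$ and $\sum_Lk_L$ are at least $N(N-2\tau)$.
\end{lemma}

\noindent{\bf Proof.}
Give each ordered pair $(u,u')$ of distinct members of $U$ the weight
$1-2\ip u{u'}^2$. By the hypothesis with $w=u'$, the total weight is
\[
N^2+N-2\sum_{u,u'\in U}\ip u{u'}^2\ \ge\ N(N-2\tau).
\]
Each pair lies in exactly one plane $L$. So it suffices to show that the
pairs in $L$ have total weight at most $k_L$ and at most $4\lambda_L$.

Write $k=k_L$ and $\lambda=\lambda_L$. The symmetric operator
$A=\sum_{u\in U\cap L}uu^{\mathsf T}$ on $L$ has trace $k$ and smaller
eigenvalue $\lambda$. Let $\mu$ be the other eigenvalue, and put
$\delta=\mu-\lambda$. Since
$\sum_{u,u'\in U\cap L}\ip u{u'}^2=\operatorname{tr}A^2=\lambda^2+\mu^2$,
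the pairs in $L$ have total weight
\[
k^2+k-2(\lambda^2+\mu^2)=k-\delta^2 .
\]
This is at most $k$. It is also at most
$k+1-2\delta\le2(k-\delta)=4\lambda$.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $m$ be the number of directions, and put $j=\lceil d/2\rceil$, so that
$1\le j<d$. Take a maximal family of disjoint affinely independent subsets
of $P$, each of size $j+2$. Let $t\ge1$ be their number and $Q$ their union,
and put $N=|Q|=(j+2)t$ and $R=P\setminus Q$.

By maximality, the affine hull of $R$ has dimension at most $j$. Choose
points $x_1,\dots,x_{d-j}$ of $P$, each outside the affine hull of $R$ and
the points chosen before it. The pair $(\{x_1,\dots,x_{d-j}\},R)$ is
simplicial, and therefore
\begin{equation}\label{eR}
m\ge(d-j)|R|.
\end{equation}

Now consider $Q$. The vectors $\hat p=(p,1)\in\R^{d+1}$, $p\in Q$, are
pairwise non-parallel and form a union of $t$ linearly independent sets. Fix
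$\tau>t$, take $T$ from Lemma \ref{spread}, and let $U$ consist of the
vectors $T\hat p/|T\hat p|$. The planes of $U$ correspond to the lines
spanned by $Q$, and the members of $U$ in a plane correspond to the points
of $Q$ on its line.

Take all these lines that have a given direction $e$. Their planes all
contain $T(e,0)$, and hence a common unit vector $w$. Distinct parallel lines
are disjoint, so no member of $U$ lies in two of these planes. The sum of
$\lambda_L$ over these planes is thus at most
$\sum_{u\in U}\ip uw^2\le\tau$. Adding over the directions and using Lemma
\ref{count}, we get
\[
4m\tau\ \ge\ 4\sum_L\lambda_L\ \ge\ N(N-2\tau).
\]
Let $\tau\to t$. As $N-2t=jt$, this gives
\begin{equation}\label{eQ}
m\ge jN/4 .
\end{equation}

By \eqref{eR} and \eqref{eQ},
\[
n=N+|R|\le\Bigl(\frac4j+\frac1{d-j}\Bigr)m .
\]
The coefficient of $m$ is $\frac{10}d$ for even $d$, and is
$\frac{10d-6}{d^2-1}<\frac{10}d$ for odd $d\ge3$.
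\hfill$\Box$

\section{Non-convergent segments in $\mathbb{R}^d$}

To prove Theorem \ref{skew} we project repeatedly from a point that lies on
many lines, as in \cite{AP,DEPRS,KL}. We join the centers of projection only
to the points that survive to the end. This is why no segment has to be
followed through a projection.

\medskip

\noindent{\bf Proof of Theorem \ref{skew}.}
Keep the notation $j,t,Q,N,R,\hat p$ of Section 2, and let $M$ be the largest
value of $|X||Y|$ over the simplicial pairs in $P$. We have already seen
that $M\ge(d-j)|R|$.

Start with $X=\emptyset$ and $Y=Q$, and perform $s=\lceil j/6\rceil$ rounds.
At the start of each round the vectors $\hat x$, $x\in X$, are linearly
independent, and modulo their span the vectors $\hat y$, $y\in Y$,
\begin{enumerate}
\item[(a)] are nonzero and pairwise non-parallel, and
\item[(b)] form a union of $t$ linearly independent sets, possibly empty.
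\end{enumerate}
Apply Lemmas \ref{spread} and \ref{count} to these vectors in the quotient
space. The numbers $k_L$ are unaffected by $T$, so letting $\tau\to t$ gives
$\sum_Lk_L\ge|Y|(|Y|-2t)$. Hence the vector of some $x\in Y$ lies in at
least $|Y|-2t$ of the planes. Move $x$ to $X$, and keep in $Y$ just one other
point from each plane through the vector of $x$. Then (a) holds in the new
quotient, and $Y$ has lost at most $2t$ points. Factoring out one vector
lowers the rank of each of the $t$ sets by at most one, so we can restore (b)
by discarding at most $t$ more points. In the last round we omit this second
deletion.

The total loss is at most $(3s-1)t$. Thus $|Y|\ge(j+3-3s)t>0$ throughout,
and all the rounds can be carried out. By (a), the final pair $(X,Y)$ is
simplicial. Since $|j+3-6s|\le3$,
\[
M\ge s(j+3-3s)t=\frac{(j+3)^2-(j+3-6s)^2}{12}\,t
\ge\frac{j(j+6)}{12}\,t\ge\frac{jN}{12}.
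\]
It follows that $n\le(\frac{12}j+\frac1{d-j})M$. The coefficient of $M$ is
$\frac{26}d$ for even $d$, and is $\frac{26d-22}{d^2-1}<\frac{26}d$ for odd
$d\ge3$.
\hfill$\Box$

\section{Concluding remarks and open problems}

\begin{itemize}
\item
The order of the points on a line was never used. With Hermitian inner
products, and $|\ip uw|^2$ in place of $\ip uw^2$, the same proofs give
Theorems \ref{main} and \ref{skew} in $\mathbb{C}^d$.

\item
A better constant is available if one quotes two theorems. Regard the $m$
directions as a set $D$ spanning the hyperplane at infinity. By
\cite[Theorem 1.3]{KL}, any $m$ points of affine dimension $d-1$ include a
point on at least $m+1-2m/d$ of the lines they span (for $d=2$ this is
trivial). So some $e\in D$ satisfies
\[
\sum_{K\ni e}(|K\cap D|-2)\le\frac{2m}d-2,
\]
where $K$ runs over the lines spanned by $D$. Let $\ell$ be a line of
direction $e$ spanned by $P$, and consider the affine planes spanned by
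$\ell$ and a further point of $P$. They give distinct lines $K$ through $e$.
If such a plane contains $i+2$ points of $P$, then $|K\cap D|-2\ge2i/3$. This
is clear for $i=1$, and follows from Ungar's theorem for $i\ge2$. The numbers
$i$ add up to at least $n-2$, and we obtain $m\ge d(n+1)/3$. A square with
its center has four directions, so the best constant in Theorem \ref{main}
lies between $\frac13$ and $\frac25$.

\item
Is the number of directions always at least $d(n-1)/2$? Ungar's theorem gives
this for $d=2$, and the points $0,\pm e_1,\dots,\pm e_d$ attain this value in
every dimension. The arguments here do not reach the conjectured bound
$(d-1)n-O(d^2)$.
\end{itemize}

\end{document}
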